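\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\QED}{\hfill\ensuremath{\square}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\title{The Ablowitz-Ladik system on a graph with an arbitrary vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the focusing and defocusing Ablowitz-Ladik equation on $N$ semi-infinite lattices joined by a vertex condition that need not be integrable. We prove that on each edge, in any sector $n\ge\eps|t|$, a solution with bounded mass and bounded boundary values agrees with an exact solution on the integers up to an error $C\exp(-cn/\log^2 n)$. For conservative vertices, including the Kirchhoff vertex, this covers all initial data of finite mass. We assume no smallness, no decay of the boundary values, and nothing about the zeros of the spectral functions. Thus the reduction of the graph problem to the problem on the integers, which is exact for two transparently joined edges, holds up to this error for all such vertices. Examples show that the logarithm cannot be dropped and that the sector cannot be replaced by the whole edge.

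\noindent{\bf Keywords:}\quad Ablowitz-Ladik system, star graph, unified transform method, inverse scattering method, large-time behaviour.
\end{abstract}

\section{Introduction}

Nonlinear waves on graphs model branched waveguides and networks; see for example \cite{ACFN,C,NSMS}. They are much less well understood than waves on the line, even when the equation on each edge is integrable, because a general vertex destroys integrability.

In this paper we show that every edge nevertheless carries an exact solution of the integrable equation, up to an almost exponentially small error away from the vertex. Our model is the Ablowitz-Ladik (AL) equation \cite{AL,APT}
\begin{equation}\label{al}
i\dot q_n+q_{n+1}-2q_n+q_{n-1}-\nu|q_n|^2(q_{n+1}+q_{n-1})=0,\qquad \nu=\pm1,
\end{equation}
on a graph made of $N$ semi-infinite lattices.

Xia \cite{X}, following Caudrelier's work on star graphs \cite{C}, applied the unified transform method (UTM) of Fokas \cite{F} to this problem. Theorem 1 of \cite{X} represents the solution by a Riemann-Hilbert (RH) problem, given boundary values that satisfy the global relation. Zeros of the spectral functions are left aside, and on an infinite time interval the boundary values must be of Schwartz class. For two edges glued into a copy of $\Z$, Theorem 3 of \cite{X} reduces this RH problem to that of the inverse scattering method (ISM). For a general vertex the required decay is not available, and for the Kirchhoff vertex it can fail (Proposition \ref{pk}).

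Our main result is Theorem \ref{t1}. Let $q$ solve (\ref{al}) for $n\ge0$ with bounded mass and bounded boundary value $q_{-1}(t)$. Then for every $\eps>0$ there is a solution $u$ of finite mass on $\Z$ such that
\[
|q_n(t)-u_n(t)|\le C\exp\Big(-\frac{cn}{\log^2(n+2)}\Big),\qquad n\ge\eps|t|,\quad t\in\R .
\]
Linear waves have speeds up to $2$. For small $\eps$ the sector therefore contains the waves that the vertex itself emits, however late, at speeds above $\eps$. Theorem \ref{t2} applies the estimate to all solutions of finite mass on a graph with a conservative vertex. Proposition \ref{ps} shows that it is optimal up to the logarithm. The closest results known to us \cite{ACK,Rob} concern the continuous nonlinear Schr\"odinger (NLS) equation on the half-line with rapidly decaying forcing of a linearizable boundary condition.

The proof splices the spectral data of an edge at three times $T$, $0$, $-T$, according to the group velocity, and estimates the result uniformly in $T$. Several tools are borrowed. Following the scattering data under a boundary force is also the approach of \cite{ACK}. We build $u$ by Schur's algorithm, as in \cite{TT,Ts,BG}. Lemma \ref{l2} is a bilinear form of the classical Marchenko equations. Our cutoffs start from almost analytic extensions \cite{Dy}, which were brought into RH asymptotics in \cite{MM}. As far as we know, the splicing and its uniform estimate are new.

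Section 2 formulates the problem and reduces it to one edge. Section 3 contains the spectral analysis and the main theorem. Section 4 compares it with earlier results and gives the examples. Section 5 has concluding remarks, and the cutoffs are constructed in Appendix A.

\section{Problem formulation}

\subsection{The AL equation on a graph}

Replacing $q_n$ by $e^{-2it}q_n$ turns (\ref{al}) into
\begin{equation}\label{eq}
\dot q_n=i(1-\nu|q_n|^2)(q_{n+1}+q_{n-1}),
\end{equation}
and we use this form from now on. The {\it mass} of a sequence on $\N_0=\{0,1,\dots\}$ or on $\Z$ is
\[
m(q)=\sum_n\big|\log(1-\nu|q_n|^2)\big| .
\]
For $\nu=1$, finite mass includes the requirement that $|q_n|<1$ for all $n$. We have
\begin{equation}\label{mb}
\|q\|_{\ell^2}^2\le e^{m(q)}-1,\qquad 1-\nu|q_n|^2\ge e^{-m(q)} .
\end{equation}

On the graph, $N$ sequences $(q^\alpha_n)_{n\ge0}$, $\alpha=1,\dots,N$, solve (\ref{eq}) and are coupled by a vertex condition
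\begin{equation}\label{vc}
q^\alpha_{-1}=F^\alpha(t,q^1_0,\dots,q^N_0).
\end{equation}
We call the vertex {\it conservative} if $F$ is locally Lipschitz, is bounded on $\R\times B$ for every bounded $B\subset\mathbb C^N$, and satisfies ${\rm Im}\sum_\alpha\overline{F^\alpha(t,w)}w^\alpha=0$. An example is $F=Kw$ with any Hermitian matrix $K$.

\subsection{Reduction to one edge}

\begin{definition}
An edge solution with bound $M$ is a locally Lipschitz curve $t\mapsto q(t)\in\ell^2(\N_0)$, together with a measurable function $g=q_{-1}$, such that (\ref{eq}) holds for $n\ge0$ and almost every $t$, and $m(q(t))\le M$, $|g(t)|\le M$ for all $t$.
\end{definition}

\begin{proposition}\label{p1}
For a conservative vertex, initial data of finite mass give a unique solution for all $t\in\R$, and its total mass is conserved. Each $q^\alpha$ is an edge solution, with a bound that depends only on $F$ and the total mass.
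\end{proposition}
{\bf Proof}\quad The problem is an ODE in $\ell^2$ with locally Lipschitz right side. From (\ref{eq}),
\[
\frac{d}{dt}\big|\log(1-\nu|q_n|^2)\big|=2\,{\rm Im}(\bar q_{n-1}q_n)-2\,{\rm Im}(\bar q_nq_{n+1}).
\]
So the total mass has derivative $2\,{\rm Im}\sum_\alpha\bar q^\alpha_{-1}q^\alpha_0=0$. The rest follows from (\ref{mb}). \QED

The same proof gives global existence and conservation of mass on $\Z$.

\medskip\noindent{\bf Remark 1.} From now on we use only Definition 1. The edge may therefore be attached to any other system, provided that its mass and boundary value stay bounded. An edge solution given only for $t\ge0$ extends to $t<0$ with $g=0$.

\section{The unified transform method for an arbitrary vertex}

Fix $M\ge1$ and $0<\eps\le1$, and put $r=e^{-4M}/8$. In this section all sequences have mass at most $8M$, and $C,c$ are positive constants that depend only on $M$ and $\eps$. We write $\D$ for the unit disc, $\T$ for the unit circle, and
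\[
h^*(z)=\overline{h(1/\bar z)},\qquad (h,k)=\int_\T h\bar k\,\frac{d\theta}{2\pi},\qquad \omega=z+\frac1z .
\]

\subsection{Direct part}

\subsubsection{The eigenfunctions}

Let $f_n=(1-\nu|q_n|^2)^{1/2}$, $x_n=\nu\,{\rm Re}(q_{n-1}\bar q_n)$, and
\[
L_n=\frac1{f_n}\begin{pmatrix}z&\bar q_n\\ \nu q_nz&1\end{pmatrix},\qquad
V_n=i\begin{pmatrix}x_n-\omega&\bar q_n/z-\bar q_{n-1}\\ \nu(q_{n-1}-zq_n)&-x_n\end{pmatrix}.
\]
A direct computation shows that (\ref{eq}) at the site $n$ gives $\dot L_n=V_nL_n-L_nV_{n+1}$. This is the usual Lax pair in another gauge, with the spectral parameter squared.

Call $q$ {\it rapid} if $\sum_{n\ge0}|q_n|\lambda^n<\infty$ for every $\lambda>0$. For solutions we require this locally uniformly in $t$. For rapid $q$ define
\begin{equation}\label{jost}
\binom{b_n}{a_n}=\lim_{k\to\infty}L_nL_{n+1}\cdots L_k\binom01 .
\end{equation}
The recursion for $(z^nb_n,a_n)$ has summable off-diagonal coefficients on every circle about $0$. Hence the limit is locally uniform, and $a_n,b_n$ are entire. The recursion also gives
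\[
|a_n|^2-\nu|b_n|^2=|a_{n+1}|^2-\nu|z|^2|b_{n+1}|^2 .
\]
Writing $m_n$ for the mass of $(q_j)_{j\ge n}$, we obtain
\begin{equation}\label{det}
a_na_n^*-\nu b_nb_n^*=1,\qquad a_n(0)=e^{\nu m_n/2},\qquad b_n(0)=\bar q_na_n(0).
\end{equation}
For $z\in\D$ we also obtain
\begin{equation}\label{ab}
\begin{array}{ll}
|a_n|,\ |b_n|\le1, & \nu=-1,\\[2pt]
\max(1,|b_n|)\le|a_n|\le e^{m_n/(1-|z|)}, & \nu=1,
\end{array}
\end{equation}
where the last bound is Harnack's inequality for $\log|a_n|$. If $\nu=-1$, Schwarz's lemma gives $|a_n(z)|\ge e^{-4M}-2|z|$. So for both signs
\begin{equation}\label{low}
|a_n(z)|\ge4r\quad\text{for }|z|\le2r .
\end{equation}

\subsubsection{The spectral functions}

Define $\gamma_n=z^{-n}b_n^*/a_n$. The recursion and (\ref{det}) give
\begin{equation}\label{step}
\gamma_n-\gamma_{n+1}=\frac{q_nz^{-n}}{f_na_na_{n+1}} .
\end{equation}
Hence the coefficient $R_j$ of $z^{-j}$ in the Laurent series of $\gamma_n$ in $0<|z|<2r$ is the same for all $n\le j$. We call $(R_j)$ the {\it kernel} of $q$. For a sequence on $\Z$, (\ref{low}) and (\ref{step}) show that $\gamma_n$ converges in this punctured disc, as $n\to-\infty$, to $\gamma_{-\infty}=\sum_jR_jz^{-j}$.

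For a function $\rho$ meromorphic in $\D\setminus\{0\}$ and continuous up to $\T$, put
\[
\mathcal E(\rho)=\int_\T\big|\log(1-\nu|\rho|^2)\big|\frac{d\theta}{2\pi}+2\sum_\zeta\log\frac1{|\zeta|}.
\]
The sum is over the poles in $0<|\zeta|<1$, counted with multiplicity. By (\ref{det}), $1-\nu|\gamma_0|^2=|a_0|^{-2}$ on $\T$, and the poles of $\gamma_0$ are the zeros of $a_0$. If $a_0$ has no zeros on $\T$, Jensen's formula therefore gives
\begin{equation}\label{trace}
\mathcal E(\gamma_0)=m_0 .
\end{equation}

\subsubsection{The global relation}

On an edge we write $a(t)=a_0(t,z)$ and $\rho_t=e^{-i\omega t}\gamma_0(t,z)$. Let $U(t,s)$ solve $\partial_tU=V_0U$ with $U(s,s)=I$.

\begin{lemma}\label{l1}
A rapid solution satisfies
\begin{equation}\label{ev}
\dot\gamma_n=i\omega\gamma_n+i(q_{n-1}-zq_n)z^{-n}a_n^{-2}.
\end{equation}
On $\Z$ we have $\gamma_{-\infty}(t)=e^{i\omega t}\gamma_{-\infty}(0)$. On an edge,
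\begin{equation}\label{gr}
\rho_t-\rho_s=\frac{\nu e^{-i\omega s}\,U^{21}(t,s)}{a(s)a(t)} .
\end{equation}
\end{lemma}
{\bf Proof}\quad Differentiate the finite products in (\ref{jost}). The remainder $L_n\cdots L_kV_{k+1}(0,1)^T$ tends to zero, so $(b_n,a_n)^T$ solves $\dot\Psi=V_n\Psi$. Applying $*$ shows that $e^{-i\omega t}(a_n^*,\nu b_n^*)^T$ solves the same equation. Together with (\ref{det}) this gives (\ref{ev}). On $\Z$ we integrate (\ref{ev}) and let $n\to-\infty$, using (\ref{low}).

For (\ref{gr}), let $\Phi(t)$ have the columns $e^{-i\omega t}(a_0^*,\nu b_0^*)^T$ and $(b_0,a_0)^T$. Its determinant is $e^{-i\omega t}$ and its second row is $a(t)(\nu\rho_t,1)$. Since $\Phi(t)=U(t,s)\Phi(s)$, the determinant formed by the second rows of $\Phi(t)$ and $\Phi(s)$ equals $U^{21}(t,s)\det\Phi(s)$. This is (\ref{gr}). \QED

\subsection{Inverse part}

For an entire function $h=\sum_{l\ge0}h_lz^l$ put
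\begin{equation}\label{pair}
\langle R,h\rangle_n=\sum_{l\ge0}R_{n+l}h_l=\frac1{2\pi i}\oint_{|z|=r}\gamma_k\,z^nh\,\frac{dz}z ,
\end{equation}
where $k\le n$ is arbitrary. On $\Z$ we may take $k=-\infty$. The next lemma compares two sequences without inverting any operator.

\begin{lemma}\label{l2}
Let $q,u$ be rapid, with kernels $R,S$ and with eigenfunctions $(a,b)$, $(\alpha,\beta)$ at the site $n$. Then
\[
|q_n-u_n|\le2(1+|q_n|+|u_n|)\max_{h\in\{a\alpha,\,a\beta,\,b\alpha,\,b\beta\}}|\langle R-S,h\rangle_n| .
\]
\end{lemma}
{\bf Proof}\quad We have $\gamma_nz^na=b^*$ and $\gamma_nz^nb=\nu(a^*-1/a)$. Insert these in (\ref{pair}) and move the integrals of $b^*h$ and $a^*h$ to $\T$. This gives
\begin{equation}\label{mar}
\langle R,ah\rangle_n=(h,b),\qquad \langle R,bh\rangle_n=\nu\Big[(h,a)-\frac{h(0)}{a(0)}\Big].
\end{equation}
The same holds for $S,\alpha,\beta$. Put $\lambda=a(0)/\alpha(0)>0$. In the following two combinations the inner products cancel, and (\ref{det}) leaves
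\begin{align*}
\langle R-S,a\alpha\rangle_n+\nu\,\overline{\langle R-S,b\beta\rangle_n}&=\lambda q_n-\lambda^{-1}u_n,\\
\langle R-S,a\beta\rangle_n+\overline{\langle R-S,b\alpha\rangle_n}&=\nu(\lambda-\lambda^{-1}).
\end{align*}
The claim follows, because $|\lambda^{\pm1}-1|\le|\lambda-\lambda^{-1}|$. \QED

\begin{lemma}\label{l3}
Let $\rho$ be meromorphic in $\D$ with finitely many poles and continuous up to $\T$, with $\mathcal E(\rho)\le8M$. If $\nu=1$, assume that $|\rho|<1$ on $\T$ and that there is no pole other than $0$. Then there is a sequence $u$ on $\Z$, vanishing for large $n$, with $m(u)\le\mathcal E(\rho)$ and $\gamma_{-\infty}=\rho$ near $0$.
\end{lemma}
{\bf Proof}\quad Choose $J$ such that $z^J\rho$ is analytic at $0$. Let $B_J$ be the finite Blaschke product whose zeros are the nonzero poles of $\rho$, and let $A_J=z^J\rho B_J$. Put $u_n=0$ for $n>J$. For $n\le J$ define $s_n=A_n/B_n$, $u_n=s_n(0)$, $f_n=(1-\nu|u_n|^2)^{1/2}$, and
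\[
A_{n-1}=\frac{A_n-u_nB_n}{zf_n},\qquad B_{n-1}=\frac{B_n-\nu\bar u_nA_n}{f_n}.
\]
These functions are analytic in $\D$ and continuous up to $\T$. They satisfy $B_{n-1}(0)=f_nB_n(0)\ne0$, and
\[
|B_n|^2-\nu|A_n|^2=1-\nu|\rho|^2\quad\text{on }\T .
\]
For $\nu=1$, induction and the maximum principle show that $B_n$ has no zeros and $|s_n|<1$ in $\overline\D$. So the recursion is well defined.

For $\nu=-1$, subharmonicity gives $\log|B_n(0)|^2\le\int_\T\log(1+|\rho|^2)\,d\theta/2\pi$. For $\nu=1$, harmonicity gives $\log|B_n(0)|^2\ge\int_\T\log(1-|\rho|^2)\,d\theta/2\pi$. Since $B_n(0)=B_J(0)\prod_{j>n}f_j$, both inequalities yield $m(u)\le\mathcal E(\rho)$.

Let $a_n,b_n,\gamma_n$ belong to $u$. We have $s_n=(u_n+zs_{n-1})/(1+\nu\bar u_nzs_{n-1})$. Descending induction from $n=J+1$ gives
\[
\rho=z^{-n}\,\frac{b_n^*+za_n^*s_{n-1}}{a_n+\nu zb_ns_{n-1}},\qquad\text{hence}\qquad
\rho-\gamma_n=\frac{z^{1-n}s_{n-1}}{a_n(a_n+\nu zb_ns_{n-1})}.
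\]
The right side is $O(z^{1-n})$ at $0$. So the kernel of $u$ consists of the Laurent coefficients of $\rho$. \QED

\subsection{Splicing the spectral data}

Let $\mathcal A=\{r\le|z|\le1\}$. For $z=e^{-\kappa+i\theta}$ put
\[
d=1-|z|,\qquad X={\rm Im}(z-z^{-1})=2\cosh\kappa\,\sin\theta .
\]
On $\T$, $X$ is the group velocity. On $\mathcal A$,
\begin{equation}\label{exp}
|e^{i\omega t}|=e^{tX\tanh\kappa},\qquad cd\le\tanh\kappa\le\kappa,\qquad d\le\kappa .
\end{equation}

In the focusing case the zeros of $a(t)$ may be multiple and may cluster near $\T$. We need cutoffs in $X$ that are analytic near these zeros and almost analytic elsewhere. They are provided by the following lemma, proved in Appendix A.

\begin{lemma}\label{l4}
Let $F_s$, for $s$ in a subset of $\Z$, be analytic in $\D$ with $|F_s|\le1$ and $|F_s(0)|\ge e^{-M}$. There are continuous functions $\chi_\pm$ on $\mathcal A$, locally Lipschitz for $|z|<1$ and bounded by $C$, such that:
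\begin{itemize}
\item[(i)] $\chi_\pm=0$ where $\pm X\le\eps/8$, and $\chi_\pm=1$ where $\pm X\ge\eps/2$. On $\T$ they are smooth, with values in $[0,1]$.
\item[(ii)] $|\db\chi_\pm|\le C\exp(-\exp(cd^{-1/2}))$.
\item[(iii)] On the support of $\db\chi_\pm$ in $\D$ we have $|F_s|\ge\exp(-C(1+|s|)^{2/3}/d)$ for all $s$.
\end{itemize}
\end{lemma}

We can now state the main result.

\begin{theorem}\label{t1}
Let $\nu=\pm1$, $M\ge1$ and $0<\eps\le1$. There are $C,c>0$, depending only on $M$ and $\eps$, with the following property. For every edge solution $q$ on $\R$ with bound $M$ there is a solution $u\in C^1(\R,\ell^2(\Z))$ of (\ref{eq}) on the integers such that $m(u)\le3M$ and
\begin{equation}\label{main}
|q_n(t)-u_n(t)|\le C\exp\Big(-\frac{cn}{\log^2(n+2)}\Big)\qquad\text{for all }t\in\R,\ n\ge\eps|t| .
\end{equation}
\end{theorem}
{\bf Proof}\quad Fix an integer $T\ge1$ and $0<\delta\le1$.

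\medskip\noindent{\it Step 1: approximation.}
We find a rapid solution $\tilde q$ on $[-T,T]$ with the same boundary value $g$ and three further properties: $\|\tilde q(t)-q(t)\|_{\ell^2}\le\delta$; $m(\tilde q(t))\le M+\delta$; and $a(s)$ has no zeros on $\T$ for $s=0,\pm T$.

With $g$ given, the edge equation is an ODE in $\ell^2$, and also in $\ell^1$, whose right side is Lipschitz on bounded sets uniformly in $t$. So all data in a small open $\ell^2$-ball $\mathcal B$ about $q(0)$ give solutions on $[-T,T]$ with the first two properties. By Gronwall's inequality, data in $\mathcal B\cap\ell^1$ stay in $\ell^1$. Since the ODE can be solved backwards, each time-$s$ map is a homeomorphism of $\mathcal B\cap\ell^1$ onto an open subset of $\ell^1$.

For $\nu=1$ the third property follows from (\ref{ab}). Let $\nu=-1$. On $\T$ the limit (\ref{jost}) exists uniformly for data in $\ell^1$ and depends continuously on them. So the set of data with $a_0\ne0$ on $\T$ is open in $\ell^1$. It is also dense. Indeed, for finitely supported data $f_0a_0=a_1-q_0zb_1$ vanishes on $\T$ only if $q_0$ lies on the curve $\{a_1/(zb_1):z\in\T\}$, which has zero area. The preimages of this set under the maps for $s=0,\pm T$ are open and dense in $\mathcal B\cap\ell^1$. Their intersection contains a finitely supported sequence, which we take as $\tilde q(0)$.

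For large $n$ the function $y_n=\sup_{j\ge n}|\tilde q_j|$ satisfies $y_n(t)\le C|\int_0^ty_{n-1}|$. Iteration gives factorial decay, so $\tilde q$ is rapid. The same argument applies to any solution on $\Z$ whose data vanish for large $n$.

In Steps 2--4 we write $q$ for $\tilde q$.

\medskip\noindent{\it Step 2: the solution on the integers.}
Apply Lemma \ref{l4} with $F_s=a(s)$ for the integers $|s|\le T$ if $\nu=-1$, and with $F_s\equiv1$ if $\nu=1$. In both cases the lower bound (iii) holds for $a(s)$. Put $\chi_0=1-\chi_+-\chi_-$ and
\begin{equation}\label{splice}
\rho^{int}=\chi_+\rho_T+\chi_0\rho_0+\chi_-\rho_{-T}\qquad\text{on }\mathcal A .
\end{equation}
By (iii), the cutoffs are analytic near the finitely many poles of $\rho_T,\rho_0,\rho_{-T}$ in $\mathcal A$. So $\rho^{int}$ is meromorphic near these points. Let $P$ be the sum of its principal parts there; $P=0$ if $\nu=1$.

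On $\T$ the function $\rho^{int}-P$ is smooth. Write it as $\sum_jp_jz^{-j}$ and define
\[
\rho^J=P+\sum_{j\le J}p_jz^{-j}.
\]
This function is meromorphic in $\D$ and continuous up to $\T$. It has no poles in $0<|z|\le2r$. As $J\to\infty$, it tends to $\rho^{int}$ uniformly on $\T$.

On $\T$, $\rho^{int}$ is a convex combination, so $|\rho^{int}|\le\max_{s=0,\pm T}|\rho_s|$. In particular $\max_\T|\rho^{int}|<1$ if $\nu=1$. The order of each pole of $P$ is at most the sum of the orders of the three functions $\rho_s$ there. By (\ref{trace}), for large $J$,
\[
\mathcal E(\rho^J)\le\sum_{s=0,\pm T}m(q(s))+\delta\le3M+4\delta .
\]
Let $u(0)$ be the sequence that Lemma \ref{l3} assigns to $\rho^J$, and let $u(t)$ solve (\ref{eq}) on $\Z$. It is rapid and has mass at most $3M+4\delta$. By Lemma \ref{l1}, its function $\gamma_{-\infty}(t)$ equals $e^{i\omega t}\rho^J$.

\medskip\noindent{\it Step 3: the difference of the kernels.}
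Let $|t|\le T$ and $n\ge\eps|t|$. Let $R,S$ be the kernels of $q(t),u(t)$, let $h$ be one of the four products in Lemma \ref{l2}, and put $\phi=e^{i\omega t}z^nh$. By (\ref{ab}), $|h|\le e^{C/d}$ in $\D$. By (\ref{pair}),
\[
\langle R-S,h\rangle_n=\frac1{2\pi i}\oint_{|z|=r}(\rho_t-\rho^J)\,\phi\,\frac{dz}z .
\]
The function $\rho^{int}-\rho^J$ has no poles in $\mathcal A$, and its $\db$-derivative is the bounded function $\sum_\pm(\rho_{\pm T}-\rho_0)\db\chi_\pm$. Stokes' formula gives $\langle R-S,h\rangle_n=I_1+I_2+I_3$, where
\begin{align*}
I_1&=\frac1{2\pi i}\oint_{|z|=r}(\rho_t-\rho^{int})\,\phi\,\frac{dz}z,\\
I_2&=-\frac1\pi\sum_\pm\iint_{\mathcal A}(\rho_{\pm T}-\rho_0)\,\db\chi_\pm\,\frac\phi z\,dA,\\
I_3&=\frac1{2\pi i}\oint_\T(\rho^{int}-\rho^J)\,\phi\,\frac{dz}z .
\end{align*}

\noindent{\it Step 4: estimates.}
On $|z|=r$, formulas (\ref{ev}), (\ref{low}) and (\ref{exp}) give, for $|s'|\le T$,
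\[
\big|(\rho_t-\rho_{s'})e^{i\omega t}\big|\le C\Big|\int_t^{s'}e^{(t-s)X\tanh\kappa}\,ds\Big| .
\]
On the support of $\chi_\pm$ take $s'=\pm T$. There $\pm X\ge\eps/8$ and $\pm(s-t)\ge0$, so the right side is at most $C$. On the support of $\chi_0$ take $s'=0$. There $|X|\le\eps/2$ and $|t-s|\le n/\eps$, so it is at most $Cnr^{-n/2}$. Since $|z^nh|\le Cr^n$, we obtain
\[
|I_1|\le C(n+1)r^{n/2}.
\]

On the support of $\db\chi_\pm$ we have $\eps/8\le\pm X\le\eps/2$. The matrix $V_0$ is bounded by $C$ on $\mathcal A$, and hence so is $U(s\pm1,s)$. Sum (\ref{gr}) over unit time steps and use (iii) and (\ref{exp}):
\[
|\rho_{\pm T}-\rho_0|\le C\sum_{s\ge0}\exp\Big(-csd+\frac{C(1+s)^{2/3}}d\Big)\le\exp(Cd^{-5}).
\]
The last step is Young's inequality applied to $s^{2/3}/d=(sd)^{2/3}d^{-5/3}$. The bound does not depend on $T$. On the same set, (\ref{exp}) gives $|\phi|\le\exp(-nd/2+C/d)$. By (ii),
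\[
|I_2|\le C\sup_{0<d<1}\exp\Big(Cd^{-5}-\exp(cd^{-1/2})-\frac{nd}2\Big).
\]
Up to a constant, the first term in the exponent is absorbed by half of the second. If $d\le c^2/\log^2(n+2)$, then $\exp(cd^{-1/2})\ge n+2$. Otherwise $nd\ge c^2n/\log^2(n+2)$. Thus $|I_2|$ is bounded by the right side of (\ref{main}).

Finally, $|I_3|\le\max_\T|\rho^{int}-\rho^J|\cdot\|h\|_{L^1(\T)}$. We check that $\|h\|_{L^1(\T)}$ is bounded independently of $J$, $n\ge0$ and $|t|\le T$. For $\nu=-1$ this is (\ref{ab}). For $\nu=1$, the eigenfunctions of $q$ are bounded on $\T$ by $\exp(C\|q(t)\|_{\ell^1})$. For those of $u$, use (\ref{mar}) and move the contour in (\ref{pair}) to $\T$:
\[
\|\beta\|_2^2=\langle S,\alpha\beta\rangle_n\le\max_\T|\rho^J|\,\|\alpha\|_2\|\beta\|_2 .
\]
Also $\|\alpha\|_2^2=1+\|\beta\|_2^2$. Hence $\|\alpha\|_2^2\le(1-\max_\T|\rho^J|^2)^{-1}$, which stays bounded as $J\to\infty$. We fix $J$ so large that $|I_3|\le\delta$.

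\medskip\noindent{\it Step 5: the limit.}
By Lemma \ref{l2} and Step 1, the original solution $q$ and the solution $u$ of Step 2 satisfy (\ref{main}) for $|t|\le T$, with an extra term $C\delta$ on the right. Take $\delta=1/T$ and let $T\to\infty$. The components of the solutions $u$ are uniformly bounded and uniformly Lipschitz in $t$. A diagonal subsequence therefore converges for each $n$, locally uniformly in $t$.

The limit solves (\ref{eq}) and satisfies (\ref{main}). Its mass is at most $3M$ by Fatou's lemma. Being bounded in $\ell^2$, it belongs to $C^1(\R,\ell^2(\Z))$ by the equation. \QED

\medskip
Combining this with Proposition \ref{p1} and summing over $n$, we obtain the result for the graph.

\begin{theorem}\label{t2}
Let $N\ge1$, $\nu=\pm1$ and $\eps>0$. Let $q^1,\dots,q^N$ be any solution of finite mass on the graph with a conservative vertex. There are solutions $u^1,\dots,u^N$ of finite mass on $\Z$ such that
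\[
\sum_{\alpha=1}^N\ \sum_{n\ge\eps|t|}|q^\alpha_n(t)-u^\alpha_n(t)|\le C\exp\Big(-\frac{c|t|}{\log^2(|t|+2)}\Big),\qquad t\in\R .
\]
The constants depend only on $\eps$, the vertex and the total mass.
\end{theorem}

\section{Comparison with previous results}

\subsection{Linearizable and decaying boundary conditions}

By (\ref{gr}), the difference $\rho_T-\rho_0$ is, up to normalization, the spectral function $\Gamma$ of the UTM \cite{BH,XF,X}. Formula (\ref{splice}) reads
\[
\rho^{int}=\rho_0+\chi_+(\rho_T-\rho_0)+\chi_-(\rho_{-T}-\rho_0).
\]
It replaces the identity $\gamma^{int}=\gamma-\tilde\Gamma$ in the proof of \cite[Theorem 3]{X}. That identity is exact, but it rests on a symmetry of the transparent vertex. Exact reductions to the integers are also known for linearizable boundary conditions on one edge \cite{BH,BB,CC}, and for special solutions on networks whose nonlinearities obey a sum rule \cite{NSMS}. Theorem \ref{t1} uses no symmetry.

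For the NLS equation on the half-line, large-time asymptotics by the UTM were derived in \cite{FIS} under decay assumptions on both boundary values. Antonopoulou, Chatziafratis and Kamvissis \cite{ACK} treat the defocusing equation with zero initial data and Dirichlet data that decay like $t^{-p}$, $p>7$. They prove closeness to an odd solution on the line, up to the boundary, at a rate governed by that decay. The paper \cite{Rob} treats a focusing Robin problem with decaying forcing. These results use that the boundary condition becomes linearizable as $t\to\infty$. In Theorem \ref{t1} the boundary may act forever, and the rate does not depend on how it acts.

Decompositions into an outgoing wave and a localized remainder are known for NLS equations whose outgoing waves are asymptotically linear \cite{Tao,LS}. Here the outgoing wave stays nonlinear and may contain solitons.

\subsection{Kirchhoff boundary conditions}

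The Kirchhoff condition of \cite[Section 4.4]{X} can be written as
\begin{equation}\label{kb}
q^1_{-1}=\sum_{\alpha=2}^Nq^\alpha_0-(N-2)q^1_0,\qquad q^\alpha_{-1}=q^1_0\quad(\alpha\ge2).
\end{equation}
Its matrix is real and symmetric. Proposition \ref{p1} therefore gives global well-posedness, one of the questions raised there. Theorem \ref{t2} applies to all data of finite mass, in particular to a soliton sent towards the vertex. The Schwartz hypothesis of \cite{X}, by contrast, fails even for small data.

\begin{proposition}\label{pk}
For $N\ge3$ and either sign of $\nu$, the vertex (\ref{kb}) has solutions of arbitrarily small mass whose boundary values have constant nonzero modulus.
\end{proposition}
{\bf Proof}\quad Let $H=1/\cosh$ if $\nu=-1$, and $H=1/\sinh$ if $\nu=1$. The addition formulas show that $v_n=\sinh\kappa\,H(y+\kappa n)$ satisfies
\begin{equation}\label{sw}
(1-\nu v_n^2)(v_{n+1}+v_{n-1})=2\cosh\kappa\;v_n .
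\end{equation}
Put $q^1_n=(-1)^ne^{-2it\cosh\kappa}v_n$ and $q^\alpha_n=q^1_{n+1}$ for $\alpha\ge2$. Then (\ref{eq}) holds, and (\ref{kb}) becomes
\[
\frac{H(y-\kappa)}{H(y)}-(N-1)\frac{H(y+\kappa)}{H(y)}-(N-2)=0 .
\]
At $\kappa=0$ the left side is $4-2N<0$. At $\kappa=\log N$ it tends to $1+1/N$ as $y\to\infty$. So for every large $y$ there is a root $\kappa\in(0,\log N)$. The mass tends to zero as $y\to\infty$. \QED

\subsection{Sharpness of the estimate}

Let $\nu=1$ and $\kappa>0$. By (\ref{sw}),
\begin{equation}\label{ex}
q_n(t)=e^{2it\cosh\kappa}\,\frac{\sinh\kappa}{\sinh\kappa(n+2)},\qquad n\ge-1,
\end{equation}
solves the problem with $N=1$ and the conservative vertex $q_{-1}=2\cosh\kappa\;q_0$. Since $|q_n|\le1/(n+2)$, it is an edge solution with bound $1$ for every $\kappa$.

\begin{proposition}\label{ps}
Let $q$ be given by (\ref{ex}), and let $u$ be any solution of finite mass on $\Z$.
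\begin{itemize}
\item[(a)] For some $n\ge0$, $q_n(t)-u_n(t)$ does not tend to zero as $t\to\infty$.
\item[(b)] If $0<\eps\le1$ and $c>\kappa$, no bound $|q_n(t)-u_n(t)|\le Ce^{-cn}$ holds throughout $n\ge\eps|t|$.
\end{itemize}
In particular, Theorem \ref{t1} becomes false if the logarithm in (\ref{main}) is omitted.
\end{proposition}
{\bf Proof}\quad (a) Suppose otherwise, and take $t_k=\pi k/\cosh\kappa$. A subsequence of $u(\cdot+t_k)$ converges to a solution $w$ of finite mass on $\Z$ with $w_n=q_n$ for $n\ge0$. The equation at $n=0$ gives $w_{-1}=q_{-1}$. This has modulus $1$, which contradicts the finiteness of the mass.

(b) Suppose that the bound holds. Then $q$ and $u$ are summable on the right, locally uniformly in $t$. Their eigenfunctions are therefore continuous on $\overline\D$, with $|a_n|\ge1$. The proofs of (\ref{step}) and (\ref{ev}) apply on $\T$, where $|\gamma_n|\le1$. Define the kernels $R$ of $q$ and $S$ of $u$ by Fourier series on $\T$. Then $\rho(t)=\sum_jS_j(t)z^{-j}$ is bounded by $1$. By (\ref{ev}), $\dot S_j=i(S_{j+1}+S_{j-1})$ for all $j$, so $\rho(t)=e^{i\omega t}\rho(0)$.

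The kernel $R$ solves the same linear equation for $j\ge1$, and $R_j(t)=e^{2it\cosh\kappa}R_j(0)$. Since it is bounded, $R_j(0)=Ae^{-\kappa j}$ for $j\ge0$. By (\ref{step}), $R_j=q_j+o(e^{-\kappa j})$, so $A\ne0$. On sets bounded in $\ell^1$ and in mass, $\gamma_j|_\T$ is a Lipschitz function of the sequence $(q_l)_{l\ge j}\in\ell^1$. Hence
\begin{equation}\label{rs}
|R_j(t)-S_j(t)|\le Ce^{-cj},\qquad j\ge\eps|t| .
\end{equation}
In particular $\sum_{j\ge\eps t}|S_j(t)|^2\to0$ as $t\to\infty$.

Let $\psi$ be smooth on $\T$ and supported in the arc $2\sin\theta>\eps$. By non-stationary phase, the coefficients of $z^{-j}$ in $e^{i\omega t}\psi$ tend to zero in $\ell^2(j<\eps t)$. Therefore $(\rho(0),\psi)=(\rho(t),e^{i\omega t}\psi)\to0$, and $\rho(0)$ vanishes on the arc.

On the other hand, (\ref{rs}) at $t=0$ shows that $\rho(0)$ is the sum of $A/(1-e^{-\kappa}/z)$, a function in $H^2(\D)$, and a function analytic in $|z|>e^{-c}$. This sum is meromorphic in $e^{-c}<|z|<1$ and has zero boundary values on an arc. By the reflection principle it vanishes identically. This contradicts its pole at $e^{-\kappa}$.

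The last assertion follows by taking $M=1$ and $\kappa<c$. \QED

\section{Concluding remarks}

We have shown that, in every sector $n\ge\eps|t|$, the AL equation on a graph reduces to $N$ problems on the integers with an almost exponentially small error. Only bounds on the mass and on the boundary values are needed.

The result has limits. It concerns the reductions $p=\nu\bar q$ of the AL system, and not the unreduced or nonlocal systems also considered in \cite{X}. The solution $u$ depends on $\eps$ and is not claimed to be unique. Its spectral data involve the boundary values through (\ref{gr}), so we obtain no closed formula for the splitting of an incoming soliton. We do not describe the region $n=o(|t|)$, and we do not claim that the power of the logarithm in (\ref{main}) is optimal.

\appendix
\section{Construction of the cutoffs}

We prove Lemma \ref{l4} for $\chi_+$. For $\chi_-$, replace $z-z^{-1}$ by its negative.

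\subsection{An almost analytic cutoff}

We use the following fact \cite[Theorem 1.3.5]{H}. Let $l_0\ge l_1\ge\dots>0$ be summable. Then the infinite convolution of the functions $l_j^{-1}1_{[0,l_j]}$ is smooth and nonnegative, has integral $1$ and support in $[0,\sum l_j]$, and its $k$-th derivative is bounded by $2^k/(l_0\cdots l_k)$.

Take $l_j=c/((j+1)\log^2(j+2))$ and integrate once. We obtain a smooth $\varphi:\R\to[0,1]$, equal to $0$ for $x\le\eps/4$ and to $1$ for $x\ge3\eps/8$, with
\[
|\varphi^{(k)}|\le k!\,(\lambda_k/e)^k,\qquad \lambda_k=C\log^2(k+2),\qquad k\ge1 .
\]
Put $\lambda_0=0$. Choose $\eta\in C_c^\infty(-1,1)$ with $0\le\eta\le1$ and $\eta=1$ on $[-\frac12,\frac12]$. Define
\[
\tilde\varphi(x+iy)=\sum_{k\ge0}\frac{(iy)^k}{k!}\varphi^{(k)}(x)\,\eta(\lambda_ky).
\]
The $k$-th term is at most $e^{-k}$, and each derivative costs only a power of $k+1$. So $\tilde\varphi$ is smooth and bounded, and
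\[
2\db\tilde\varphi=\sum_{k\ge0}\frac{(iy)^k}{k!}\Big[\varphi^{(k+1)}(x)\big(\eta(\lambda_ky)-\eta(\lambda_{k+1}y)\big)+i\lambda_k\varphi^{(k)}(x)\eta'(\lambda_ky)\Big].
\]
Here the $k$-th term is $O((k+1)^2e^{-k})$. It vanishes unless $2\lambda_{k+1}|y|\ge1$, that is, unless $k+3\ge\exp(c|y|^{-1/2})$. After decreasing $c$, we get $|\db\tilde\varphi|\le C\exp(-\exp(c|y|^{-1/2}))$.

Let $\chi(z)=\tilde\varphi(-i(z-z^{-1}))$ for $r/2\le|z|\le1$. The argument has real part $X$ and imaginary part $O(d)$. Hence $\chi$ satisfies (i) and (ii), and $\db\chi$ is supported in $\eps/4\le X\le3\eps/8$.

\subsection{Avoiding the zeros}

Take a Whitney cover of $\mathcal A\cap\D$ by discs $D_k$ with centres $z_k\in\mathcal A\cap\D$ and radii $\ell_k=\mu d_k$, where $d_k=1-|z_k|$ and the doubled discs $2D_k$ have bounded overlap. The constant $\mu\le r/4$ is chosen so small that $X$ oscillates by less than $\eps/8$ on each $2D_k$. Let $\psi_k\ge0$ be smooth and supported in $D_k$, with $\psi_k\le1$ and $\sum\psi_k=1$ on $\mathcal A\cap\D$. Put
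\[
w_k(z)=\frac1\pi\iint\frac{\psi_k\,\db\chi(\zeta)}{z-\zeta}\,dA(\zeta).
\]
Then $w_k$ is smooth, $\db w_k=\psi_k\db\chi$, and $|w_k|\le2\ell_k\sup_{D_k}|\db\chi|$.

For $\ell_k\le\tau\le2\ell_k$ let $Y_s(\tau)=\max_{|z-z_k|=\tau}\log(1/|F_s(z)|)$. We claim that
\begin{equation}\label{Y}
\Big(\frac1{\ell_k}\int_{\ell_k}^{2\ell_k}Y_s(\tau)^2\,d\tau\Big)^{1/2}\le\frac C{d_k}.
\end{equation}
Factor $F_s$ into a Blaschke product and a zero-free function bounded by $1$. By Harnack's inequality the latter contributes at most $C/d_k$. The zeros $\zeta$ satisfy $\sum(1-|\zeta|)\le M$, and each contributes
\[
\frac12\log\Big(1+\frac{(1-|z|^2)(1-|\zeta|^2)}{|z-\zeta|^2}\Big).
\]
If $|\zeta-z_k|\ge d_k/2$, this is at most $C(1-|\zeta|)/d_k$. Otherwise $1-|\zeta|$ is comparable to $d_k$, and the contribution is at most
\[
\frac12\log\Big(1+\frac{Cd_k^2}{(\tau-|\zeta-z_k|)^2}\Big).
\]
The root mean square of this over $\tau$ is at most $C$, and so again at most $C(1-|\zeta|)/d_k$. Minkowski's inequality gives (\ref{Y}).

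Since $\sum_s(1+|s|)^{-4/3}<\infty$, Chebyshev's inequality and (\ref{Y}) show that, for $C$ large, the closed set
\[
G_k=\{\tau\in[\ell_k,2\ell_k]:\ Y_s(\tau)\le C(1+|s|)^{2/3}/d_k\ \text{ for all }s\}
\]
has measure $|G_k|\ge\ell_k/2$. Define
\[
\eta_k(z)=\frac{\big|G_k\cap[\,|z-z_k|,\infty)\big|}{|G_k|}.
\]
This function equals $1$ on $D_k$, vanishes outside $2D_k$, and has Lipschitz constant at most $2/\ell_k$. Its gradient is supported on the circles $|z-z_k|=\tau$ with $\tau\in G_k$. Finally set
\[
\chi_+=\chi-\sum_k\eta_kw_k,\qquad\text{so that}\qquad\db\chi_+=-\sum_kw_k\,\db\eta_k\quad\text{in }\mathcal A\cap\D .
\]

If $w_k\ne0$, then $2D_k$ lies in $\eps/8<X<\eps/2$. The correction $\sum\eta_kw_k$ is bounded and tends to zero at $\T$. This proves (i). On $2D_k$, $d$ is comparable to $d_k$. Hence (ii) follows from the bounds on $w_k$ and $\nabla\eta_k$ and the bounded overlap, and (iii) follows from the definition of $G_k$. \QED

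\end{document}
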